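\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb R}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[Optimal and unconditional wave breaking]{Optimal and unconditional wave breaking for the nonlinear variational wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galtung and Grunert showed that a conservative solution of $u_{tt}-c(u)(c(u)u_x)_x=0$ breaks along a characteristic if its initial slope there is large compared with the energy. We determine the optimal threshold in this criterion and give asymptotically exact bounds for the breaking time. We then prove that, for the wave speed of a nematic liquid crystal, breaking occurs without any condition on size or sign: every nonconstant smooth solution with compactly supported energy density breaks in finite time, in both time directions.
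\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the nonlinear variational wave equation
\begin{equation}\label{NVW}
u_{tt}-c(u)(c(u)u_x)_x=0,\qquad (t,x)\in\Real^2.
\end{equation}
It goes back to \cite{Sax,HS}, where $u$ is the angle of the director field in a nematic liquid crystal and
\begin{equation}\label{LC}
c(u)^2=k_1\cos^2u+k_2\sin^2u,\qquad k_1,k_2>0,\quad k_1\ne k_2.
\end{equation}

\subsection{Formation of singularities}
For a smooth solution, the functions $R=u_t+c(u)u_x$ and $S=u_t-c(u)u_x$ satisfy
\begin{equation}\label{RS}
R_t-cR_x=a(u)(R^2-S^2),\qquad S_t+cS_x=a(u)(S^2-R^2),\qquad a=\frac{c'}{4c},
\end{equation}
and the energy $\frac14\int(R^2+S^2)\,dx$ is conserved. Wave breaking means that $R$ or $S$ becomes unbounded. The Riccati term $aR^2$ drives the growth of $R$, but the other family can stop it, either through the term $-aS^2$ or by moving $u$ to a zero of $c'$.

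Glassey, Hunter, and Zheng \cite{GHZ} proved breaking for a family of small, concentrated, unidirectional perturbations of a state $\bar u$ with $c'(\bar u)\neq0$. Sugiyama \cite{Sug1,Sug2} extended this to a one-parameter family of equations, again for special data and $c'(\bar u)\ne0$. At a critical point of $c$, breaking is known for the corresponding asymptotic equation \cite{ZZ2}. In the opposite direction, Zhang and Zheng \cite{ZZ} showed that smooth data with $R,S\le0$ remain smooth for all $t\ge0$ if $c'>0$. Solutions can be continued past breaking as conservative solutions \cite{BZ,HR,BCZ}.

\subsection{Criteria for wave breaking}
We assume throughout that $c\in C^2(\Real)$ and
\begin{equation}\label{cond:c}
\kappa^{-1}\le c\le\kappa,\qquad |c'|\le\lambda,\qquad |c''|\le\bar\lambda .
\end{equation}
The work closest to ours is that of Galtung and Grunert \cite{GG}, who treat arbitrary data of finite energy $E_0$. They prove that $R$ blows up along the backward characteristic through $(0,\bar x)$ if, at $\bar x$,
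\begin{equation}\label{GG}
|R_0|\ge\lambda\kappa^2E_0\quad\text{and}\quad
|R_0|>\frac12\lambda\kappa^2E_0+\frac{12\kappa(1+\kappa)D^2\bar\lambda^2}{|c'(u_0)|^3}.
\end{equation}
Here $D$ is a H\"older constant for $u$, and the one constructed in \cite{GG} satisfies $D^2\ge8\kappa E_0$. They place the breaking time in an interval whose endpoints differ by a factor of at least $5\kappa^2$, and they prove the same for $S$.

Our results are the following.
\begin{itemize}
\item \textbf{The optimal criterion.} There is a function $W$, defined from $c$ by an eikonal inequality, such that \eqref{GG} can be replaced by $W(u_0)|R_0|>E$. Here $E$ is only the energy on one side of $\bar x$. Under the opposite strict inequality, breaking can be postponed arbitrarily long. The breaking time is asymptotic to $4c(u_0)/(c'(u_0)R_0)$ as $E/|R_0|\to0$. See Theorems \ref{thm:main}, \ref{thm:others}, and \ref{thm:opt}.
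\item \textbf{Unconditional breaking.} For a class of periodic wave speeds that contains \eqref{LC}, \emph{every} nontrivial $C_c^\infty$ perturbation of \emph{every} constant state breaks, both in the future and in the past. States with $c'(\bar u)=0$ are included. See Theorem \ref{thm:all}.
\end{itemize}
By \cite{ZZ}, the second statement is false for monotone $c$. Its proof uses the compact support, and we do not know whether it holds for all data in $H^1\times L^2$.

\section{Background}\label{sec:back}

We recall what we need from \cite{HR}; see also \cite[Section 2]{GG}. The set $\D$ of initial data consists of the tuples $(u,R,S,\mu,\nu)$ with $u,R,S\in L^2(\Real)$ and $R-S=2c(u)u_x$, where $\mu,\nu$ are finite positive measures with absolutely continuous parts $\frac14R^2dx$ and $\frac14S^2dx$.

The conservative solution is described by locally Lipschitz functions $(t,x,U,J)$ of $(\xi,\zeta)\in\Real^2$, with $U=u(t,x)$. Our $\zeta$ is the variable $-\eta$ of \cite{GG}, so that time increases with both variables. The lines $\xi=\mathrm{const}$ are backward characteristics, the lines $\zeta=\mathrm{const}$ are forward characteristics, and $t$ takes all real values on each of them. One has
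\begin{equation}\label{rel}
\begin{aligned}
x_\xi&=c(U)t_\xi\ge0,& J_\xi&\ge0,& c(U)U_\xi^2&=2t_\xi J_\xi,\\
-x_\zeta&=c(U)t_\zeta\ge0,& J_\zeta&\le0,& c(U)U_\zeta^2&=-2t_\zeta J_\zeta .
\end{aligned}
\end{equation}
The function $J\ge0$ measures the energy to the left of $x$. In particular, $J\le(\mu_0+\nu_0)((-\infty,x])$ on the initial curve. Moreover, $x_\xi+J_\xi$ is locally bounded away from zero.

On almost every line $\xi=\xi_0$, the quotient $R=U_\xi/t_\xi$ satisfies
\begin{equation}\label{ricc}
R_\zeta=a(U)R^2t_\zeta+\frac{2a(U)}{c(U)}J_\zeta
\end{equation}
as long as $x_\xi>0$; see \cite[Section 3.1]{GG}. Breaking on this line means that $x_\xi\to0$, or equivalently that $|R|\to\infty$. When we write $R_0(\bar x)$, it is understood that $(0,\bar x)$ lies on such a line with $x_\xi>0$, and that $R_0(\bar x)=U_\xi/t_\xi$ there. This covers almost every $\bar x$, and every $\bar x$ near which $R_0$ is continuous and $\mu_0$ is absolutely continuous.

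We also use the Lagrangian system of \cite{BZ,HR} in square-root form. For a classical solution set
\[
V=\int^U\!\sqrt{c},\qquad p=(\sqrt c\,t_\xi)^{1/2},\quad q=Rp,\qquad P=(\sqrt c\,t_\zeta)^{1/2},\quad Q=SP,
\]
and regard $c$ and $b=a/\sqrt c=\frac14\frac{d}{dV}\log c$ as functions of $V$. The identity $x_{\xi\zeta}=x_{\zeta\xi}$ gives $t_{\xi\zeta}=-2a(R+S)t_\xi t_\zeta$, and \eqref{RS} becomes
\begin{equation}\label{sys}
\begin{aligned}
p_\zeta&=-bP^2q,& q_\zeta&=-bQ^2p,& V_\zeta&=PQ,\\
P_\xi&=-bp^2Q,& Q_\xi&=-bq^2P,& V_\xi&=pq .
\end{aligned}
\end{equation}
For any solution of \eqref{sys}, the following forms are closed:
\begin{equation}\label{forms}
\begin{aligned}
dt&=c^{-1/2}(p^2d\xi+P^2d\zeta),& dx&=c^{1/2}(p^2d\xi-P^2d\zeta),\\
dM&=c^{-1/2}(q^2d\xi+Q^2d\zeta),& 2\,dJ&=c^{1/2}(q^2d\xi-Q^2d\zeta).
\end{aligned}
\end{equation}
The last two express conservation of momentum and energy. Classical solutions have $p,P>0$. If $p$ or $P$ changes sign, \eqref{forms} still yields a solution $(t,x,U,J)$ of the system in \cite{HR} that satisfies \eqref{rel}.

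\section{Optimal prediction of wave breaking}

\subsection{Backward characteristics}
Along a backward characteristic, both ways of stopping the growth of $R$ use up the energy $J$. We therefore compare $J$ with a weighted multiple of $R$.

\begin{definition}
For $0<\gamma\le1$, let $\mathcal A_\gamma$ be the set of Lipschitz functions $\omega\colon\Real\to[0,\infty)$ such that $\omega^2\le C_\omega|c'|$ for some constant $C_\omega$ and
\begin{equation}\label{eik}
\gamma^{-1}(\omega')^2+a^2\omega^2\le\tfrac18|c'|\quad\text{almost everywhere}.
\end{equation}
Set $W(v)=\sup\{\omega(v)^2\mid\omega\in\mathcal A_1\}$.
\end{definition}

Suppose that $c'(u_0)>0$ and $R_0>0$ at $\bar x$, and let $E\ge(\mu_0+\nu_0)((-\infty,\bar x])$. Let $\gamma<1$, and assume that $\omega\in\mathcal A_\gamma$ satisfies $\omega(u_0)^2R_0>E$ at $\bar x$. On the backward characteristic through $(0,\bar x)$ consider
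\[
Y=\omega(U)^2R-J,
\]
which is positive at $t=0$. While $R$ is finite and $Y>0$, we have $R>0$ and $\omega(U)>0$, so $c'(U)$ remains positive. By \eqref{eik}, $\Theta=1-2a\omega^2/c$ is nonnegative and $(\omega')^2\le\frac12\gamma ac\,\Theta$. Hence \eqref{rel} gives
\[
|(\omega(U)^2)_\zeta|R\le2\sqrt{\gamma a\omega^2R^2t_\zeta}\,\sqrt{-\Theta J_\zeta}\le\gamma a\omega^2R^2t_\zeta-\Theta J_\zeta .
\]
Together with \eqref{ricc} and $\omega^2R\ge Y$, this yields
\[
Y_\zeta=(\omega(U)^2)_\zeta R+a\omega^2R^2t_\zeta-\Theta J_\zeta
\ge(1-\gamma)a\omega^2R^2t_\zeta\ge\frac{1-\gamma}{4C_\omega}\,Y^2\,\frac{t_\zeta}{c(U)}.
\]
Thus $Y$ stays positive, and $R\to+\infty$ at a time $t_*>0$ with
\begin{equation}\label{upper}
s_*:=\int_0^{t_*}\frac{dt}{c(U)}\le\frac{4C_\omega}{(1-\gamma)(\omega(u_0)^2R_0-E)}.
\end{equation}

\begin{theorem}[Breaking along backward characteristics]\label{thm:main}
Let $(u_0,R_0,S_0,\mu_0,\nu_0)\in\D$, and let $E>0$ satisfy $E\ge(\mu_0+\nu_0)((-\infty,\bar x])$. Evaluate $u_0$ and $R_0$ at $\bar x$, and assume that $c'(u_0)R_0>0$. If
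\begin{equation}\label{crit}
W(u_0)\,|R_0|>E,
\end{equation}
then the conservative solution breaks along the backward characteristic through $(0,\bar x)$. The first breaking time $t_*>0$ is bounded in terms of $c$, $u_0$, $R_0$, and $E$.

In particular, \eqref{crit} holds if
\begin{equation}\label{explicit}
|R_0|>(\alpha+\beta)E,\qquad\text{where}\quad\alpha=\frac12\lambda\kappa^2,\quad\beta=\frac{18\bar\lambda^2}{|c'(u_0)|^3}.
\end{equation}
In that case $\kappa^{-1}s_*\le t_*\le\kappa s_*$, with
\begin{equation}\label{window}
\frac{4}{|R_0|+\frac49\sqrt{\beta E|R_0|}}\le|c'(u_0)|\,s_*\le\frac4{\big(\sqrt{|R_0|-\alpha E}-\sqrt{\beta E}\big)^2}.
\end{equation}
For fixed $u_0$ and $E/|R_0|\to0$,
\begin{equation}\label{asymp}
t_*=\frac{4c(u_0)}{c'(u_0)R_0}\Big(1+O\big(\sqrt{E/|R_0|}\big)\Big).
\end{equation}
\end{theorem}

\begin{proof}
After replacing $u$ by $-u$ and $c$ by $c(-\,\cdot\,)$ if necessary, we have $c_0':=c'(u_0)>0$ and $R_0>0$. If $\omega\in\mathcal A_1$, then $\sqrt\gamma\,\omega\in\mathcal A_\gamma$. The first claim therefore follows from \eqref{upper} with $\gamma$ close to $1$.

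Assume \eqref{explicit} and choose
\[
\omega=\delta\min\{1,|c'|/c_0'\}^{3/2},\qquad\delta^{-2}=\alpha+\beta/\gamma,\qquad\gamma^2=\frac{\beta E}{R_0-\alpha E}<1 .
\]
Then $(\omega')^2\le\frac18\beta\delta^2|c'|$ and $a^2\omega^2\le\frac18\alpha\delta^2|c'|$. So $\omega\in\mathcal A_\gamma\subset\mathcal A_1$, with $C_\omega=\delta^2/c_0'$. Since
\[
\omega(u_0)^2R_0-E=\delta^2(1-\gamma)(R_0-\alpha E)>0,
\]
condition \eqref{crit} holds, and \eqref{upper} is the upper bound in \eqref{window}.

For the lower bound, let $s=\int_0^tdt/c(U)$. By \eqref{rel} and the Cauchy--Schwarz inequality, $|U-u_0|\le\sqrt{2Es}$. By \eqref{ricc}, $(1/R)_\zeta\ge-at_\zeta$ before breaking. Hence
\[
\frac4{R_0}\le\int_0^{s_*}c'(U)\,ds\le s_*\Big(c_0'+\frac23\bar\lambda\sqrt{2Es_*}\Big).
\]
If $s_*\le4/(c_0'R_0)$, the bracket is at most $c_0'(1+\frac49\sqrt{\beta E/R_0})$, which gives the lower bound. Otherwise that bound is trivial. Finally, \eqref{window} and $|U-u_0|\le\sqrt{2Es_*}$ imply \eqref{asymp}.
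\end{proof}

\begin{remark}
Since $12\kappa(1+\kappa)D^2\ge192E_0$, the hypothesis \eqref{GG} implies $\beta E_0<\frac{18}{192}(|R_0|-\alpha E_0)$, and hence \eqref{explicit}. Then \eqref{window} gives
\[
\frac{2.7}{\kappa|c'(u_0)R_0|}\le t_*\le\frac{8.4\,\kappa}{|c'(u_0)|(|R_0|-\alpha E_0)} .
\]
The interval in \cite{GG} has the constants $2.4$ and $12$ in these places.
\end{remark}

\subsection{Forward characteristics and breaking in the past}
The reflection $x\mapsto-x$ exchanges $R$ and $S$, while $t\mapsto-t$ replaces $(R,S)$ by $(-S,-R)$. Both preserve the class of conservative solutions, so we obtain the remaining cases.

\begin{theorem}[The other three cases]\label{thm:others}
Let $E_-$ and $E_+$ be the masses of $\mu_0+\nu_0$ on $(-\infty,\bar x]$ and $[\bar x,\infty)$. Theorem \ref{thm:main} also holds in the following situations:
\begin{itemize}
\item $c'(u_0)R_0<0$ and $E\ge E_+$, on the backward characteristic, with $t_*<0$;
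\item $c'(u_0)S_0>0$ and $E\ge E_+$, on the forward characteristic, with $t_*>0$;
\item $c'(u_0)S_0<0$ and $E\ge E_-$, on the forward characteristic, with $t_*<0$.
\end{itemize}
The bounds then refer to $|t_*|$ and $|s_*|$, and $S_0$ replaces $R_0$ in the last two cases.
\end{theorem}

\subsection{Optimality}
The values of $S$ on a backward characteristic can be prescribed freely, so preventing breaking is an optimal control problem. The standard dynamic programming argument relates its value to $W$.

\begin{theorem}[The threshold is optimal]\label{thm:opt}
Let $c'(v_0)\rho>0$ and $E>W(v_0)|\rho|$. For every $T>0$ there are data in $\D$ with total energy less than $E$, with $R_0$ continuous near $0$, and with $u_0(0)=v_0$ and $R_0(0)=\rho$, such that no breaking occurs on the backward characteristic through $(0,0)$ for $0\le t\le T$.
\end{theorem}

\begin{proof}
We may assume $\rho>0$. Let $\mathcal I$ be the component of $\{c'>0\}$ that contains $v_0$. For a locally bounded function $S$ on $[0,\infty)$ consider
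\begin{equation}\label{control}
\dot U=S,\qquad\dot R=a(U)(R^2-S^2).
\end{equation}
Call $S$ \emph{safe} if $R$ is finite for all $t\ge0$, and call $\frac12\int_0^\infty c(U)S^2dt$ its cost. Let $\Phi(v)$ be the infimum of the costs of safe controls for the initial state $(U,R)=(v,1)$. Rescaling time shows that the infimum for $(v,\rho)$ is $\rho\,\Phi(v)$.

We claim that $\Phi(v_0)\le W(v_0)$. First, $\Phi$ is finite on $\mathcal I$: alternate rapidly between $S=\pm2$ until $R=0$, and then take $S=0$. The controls $S=\pm1$ keep $R=1$, so $\Phi$ is Lipschitz on the closure of $\mathcal I$. It vanishes at finite endpoints, where $S=0$ is safe.

Apply a constant control $S$ for a short time and continue almost optimally. At points of differentiability this gives
\[
\tfrac12cS^2+\Phi'S+a\Phi(1-S^2)\ge0\qquad\text{for all }S\in\Real .
\]
Hence $(\Phi')^2\le4a\Phi(\frac c2-a\Phi)$. For $0<\vartheta<1$ and $\delta>0$, the function $\omega=(\vartheta\sqrt\Phi-\delta)_+$ therefore satisfies $(\omega')^2+a^2\omega^2\le\frac18\vartheta^2c'$ on $\mathcal I$, and it vanishes near finite endpoints.

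Suppose that $\mathcal I$ is unbounded above. If $\Lambda(v)=\int_v^\infty\sqrt a$ is finite, the feedback $S=2\Lambda(v)\sqrt{a(U)}$ gives $\int a\,dt\le\frac12$ and costs at most $\kappa\Lambda(v)^2$. It is safe, because $-aS^2\le\dot R\le aR^2$. Thus $\Phi(v)\to0$ as $v\to\infty$, and $\omega$ vanishes for large $v$. If $\Lambda=\infty$, replace $\omega(v)$ by
\[
\min\Big\{\omega(v),\ \sqrt{(1-\vartheta^2)/8}\,\Big(\int_v^n\sqrt{c'}\Big)_+\Big\}.
\]
This function satisfies \eqref{eik} with $\gamma=1$, and for large $n$ it has the same value at $v_0$. An endpoint at $-\infty$ is treated likewise. We obtain an element of $\mathcal A_1$ with compact support in $\mathcal I$. Letting $\vartheta\to1$ and $\delta\to0$ proves the claim.

So there is a safe control for $(v_0,\rho)$ of cost less than $E$. By approximation in $L^2(0,T)$, we may take it continuous on $[0,T]$. We now prescribe data for \eqref{sys} on two segments.
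\begin{itemize}
\item On $\xi=0$, $0\le\zeta\le T$, let $t=\zeta$, take $(U,R)$ from \eqref{control}, and set $P=c^{1/4}$ and $Q=SP$. Then \eqref{sys} has a solution there with $q=Rp$, $p>0$, and $p(0,T)=1$.
\item On $\zeta=T$, $\xi\le0$, let $p=1$, and let $q$ be continuous with $q(0,T)=R(T)$ and small $L^2$ norm. Define $\xi_1<0$ by $t(\xi_1,T)=0$.
\end{itemize}
Proposition \ref{prop:goursat} gives a solution on $[\xi_1,0]\times[0,T]$. As $t$ is nondecreasing in both variables, the set $\{t=0\}$ contains a monotone curve from $(\xi_1,T)$ to $(0,0)$.

The map from Lagrangian to Eulerian coordinates in \cite{HR} turns the solution on this curve into data on an interval $[x_1,0]$. These data are continuous near both endpoints, where $p,P>0$. Their energy is
\[
J(0,0)-J(\xi_1,T)=\frac12\int_0^Tc(U)S^2dt+\frac12\int_{\xi_1}^0\sqrt c\,q^2d\xi<E.
\]
Extend them continuously to an element of $\D$, letting $u_0$ return to zero so slowly that the energy stays below $E$. The Lagrangian solution in \cite{HR} is unique up to relabeling, so on the rectangle it is the one just constructed. Since $p>0$ on $\xi=0$, no breaking occurs there.
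\end{proof}

Consequently, apart from the borderline case of equality, \eqref{crit} is the weakest condition on $u_0(\bar x)$, $R_0(\bar x)$, and the energy that forces breaking along this characteristic within a predictable time.

\section{Wave breaking for compactly supported data}

Below the threshold \eqref{crit}, a given characteristic can be protected from breaking. We now show that one cannot protect all of them.

\begin{theorem}[Unconditional breaking]\label{thm:all}
Let $c\in C^\infty(\Real)$ be positive and periodic, and assume that each critical point of $c$ is a nondegenerate global maximum or minimum, as in \eqref{LC}. Let $u_0,u_1\in C^\infty(\Real)$, where $u_0'$ and $u_1$ have compact support and do not both vanish identically. Then the maximal smooth solution of \eqref{NVW} with data $(u_0,u_1)$ exists on a bounded time interval, and $\|R\|_{L^\infty}+\|S\|_{L^\infty}$ is unbounded at both of its ends.
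\end{theorem}

A smooth solution can be continued as long as $R$ and $S$ are bounded; see, e.g., \cite{GHZ,ZZ}. By time reversal, it is enough to assume that $u$ is smooth on $[0,\infty)\times\Real$ and to reach a contradiction. We find it in a thin strip behind the front of the wave.

\subsection{Reduction to the front}
Let $[x_-,x_+]$ contain the supports of $u_0'$ and $u_1$. Then $u$ is constant to the right of the forward characteristic from $x_+$. The energy to the right of the backward characteristic $y(t)$ from $x_+$ is $\frac12\int_0^tcS^2dt$, integrated along $y$. Similarly, the energy to the left of the forward characteristic from $x_-$ is $\frac12\int_0^tcR^2dt$. The last two curves cross, so the two integrals cannot both vanish identically. After a reflection we may assume that $S\not\equiv0$ on $y$.

Move the origin to the first point of the support of $S$ on $y$. At that time there is no energy to the right of this point. After rescaling $x$, we thus have $u=\bar u$ for $x\ge t\ge0$, with $c(\bar u)=1$.

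Label the backward characteristic through $(\xi,\xi)$ by $\xi\ge0$. Label the forward characteristics by $\zeta=\int\sqrt c\,dt\ge0$, measured along $y$. We obtain a smooth solution of \eqref{sys} on $[0,\infty)^2$ with
\begin{equation}\label{front}
p,P>0,\qquad(p,q,V)|_{\zeta=0}=(1,0,0),\qquad(P,Q)|_{\xi=0}=(1,Q_0).
\end{equation}
The function $Q_0$ vanishes to infinite order at $0$, but it does not vanish identically on any interval $[0,\ell]$.

We work in the strip $0\le\zeta\le\ell\le1$ and let $\ell\to0$. The notation $o(1)$ refers to this limit, while $C$ and $O(\cdot)$ stand for constants that depend only on $c$. The system \eqref{sys} is invariant under
\begin{equation}\label{scale}
(p,q,P,Q,V)\mapsto(p,Nq,N^{-1/2}P,N^{1/2}Q,V)(N\xi,\zeta).
\end{equation}
The potentials in \eqref{forms} are taken to vanish at the origin.

\subsection{A front with $c'(\bar u)\ne0$}
Replacing $u$ by $-u$ if necessary, we assume that $b(0)<0$. We compare with the self-similar solution $(\tilde p,\tilde q,\tilde P,\tilde Q,\tilde V)$ of \eqref{sys}, which has the data \eqref{front} on $\zeta=0$ and $(\tilde P,\tilde Q)=(0,1)$ on $\xi=0$.

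\begin{lemma}\label{lem:ss}
The function $\tilde P(\cdot,1)$ takes both signs.
\end{lemma}

\begin{proof}
We drop the tildes. By uniqueness, the solution coincides with
\[
(p,Nq,P/N,Q,V)(N\xi,\zeta/N)
\]
for every $N>0$. Therefore $V$, $\zeta t$, $\zeta x$, and $M/\zeta$ depend only on $\xi\zeta$. Differentiating and using \eqref{forms}, we find on $\zeta=1$ that
\begin{gather*}
\xi V_\xi=PQ,\qquad M=c^{-1/2}(Q^2-\xi q^2),\\
t=c^{-1/2}(\xi p^2-P^2),\qquad x=c^{1/2}(\xi p^2+P^2).
\end{gather*}
Since $M\ge M(0,1)=1$, we get $Q\ge c^{1/4}$. Since $t\le\xi t_\xi$, the quotient $t/\xi$ is nondecreasing. So $t_\xi\ge t/\xi\ge1$, that is, $p^2\ge c^{1/2}$. Finally, $z=x/t$ satisfies $z\ge c$ and $z_\xi=(c-z)t_\xi/t\le0$.

For small $\xi>0$ we have $P>0$, $V>0$, and $c<1$. Then also $z<1$, because $z$ is an average of $c$. Suppose that $P\ge0$ for all $\xi$. Then $V$ is nondecreasing, and $c(V)\le z<1$ keeps it away from the next maximum of $c$. So $V$ tends to a finite limit $V_\infty$, and either $b\le0$ on $[0,V_\infty]$ or $b(V_\infty)>0$.

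In the first case $P$ is nondecreasing, and $V_\xi=PQ/\xi$ is not integrable at infinity. In the second case $P_\xi=-bp^2Q$ is eventually below a negative constant. Both are impossible.
\end{proof}

Apply \eqref{scale} to \eqref{front} with $N^{-1}=\int_0^\ell Q_0^2$. The data on $\xi=0$ become $(N^{-1/2},\psi)$, and $m(\zeta)=\int_0^\zeta\psi^2$ satisfies $m(\ell)=1$. The solution with data $(0,\psi)$ is
\[
(\tilde p,\tilde q,\psi\tilde P,\psi\tilde Q,\tilde V)(\xi,m(\zeta)).
\]
Relabel by $d\zeta'=(N^{-1}+\psi^2)d\zeta$. This divides $P$ and $Q$ by $(N^{-1}+\psi^2)^{1/2}$, and it preserves \eqref{sys} as well as their $L^2$ norms. Both sets of data are now bounded by $1$ on an interval of length at most $2$. By Proposition \ref{prop:goursat}, for each fixed $\xi$,
\begin{equation}\label{conv}
\int_0^\ell|P(\xi,\zeta)-\psi(\zeta)\tilde P(\xi,m(\zeta))|^2d\zeta\to0\qquad\text{as }\ell\to0 .
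\end{equation}

Lemma \ref{lem:ss} provides $\xi_\pm$ and $\delta>0$ with $\pm\tilde P(\xi_\pm,m)\ge\delta$ for $1-\delta\le m\le1$. Wherever $m(\zeta)\ge1-\delta$, one of the two numbers $\psi\tilde P(\xi_\pm,m)$ is at most $-\delta|\psi|$. As $P>0$, the integrals \eqref{conv} for $\xi_+$ and $\xi_-$ add up to at least $\delta^3$. This contradiction settles the case $c'(\bar u)\ne0$.

\subsection{Linearization at a critical point}
From now on $c'(\bar u)=0$. Multiplying $u$ by a constant, we arrange that $b=\mp V+O(V^2)$. The upper sign corresponds to a maximum of $c$ and the lower sign to a minimum. Let
\[
\eps=\max_{[0,\ell]}|Q_0|,\qquad\phi=Q_0/\eps,
\]
and apply \eqref{scale} with $N=\eps^{-2}$. Then $(P,Q)=(\eps,\phi)$ on $\xi=0$.

Extend $Q_0$ by zero to the left. The Landau--Kolmogorov inequality on $(-\infty,\ell]$ gives $|\phi'|\le C_n\eps^{-1/n}$ for every $n$, with $C_n$ independent of $\ell$. Hence there is $d=\eps^{o(1)}$ such that
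\begin{equation}\label{d}
\text{$\phi$ varies by at most $\tfrac18$ on subintervals of $[0,\ell]$ of length $d$.}
\end{equation}
With $g=c^{-1/2}-c^{1/2}$, $h=c^{-1/2}+c^{1/2}$, and $H=M+2J$, we have
\begin{equation}\label{wH}
d(t-x)=gp^2d\xi+hP^2d\zeta,\qquad dH=hq^2d\xi+gQ^2d\zeta .
\end{equation}

The asymptotic equation at a critical point becomes linear in energy coordinates; see \cite[Section 3]{BZZ}. The next lemma is a quantitative version of this for \eqref{sys}.

\begin{lemma}\label{lem:lin}
Let $K\ge\eps$ and $T\ge1$, with $KT$ sufficiently small. Suppose that $|V|\le K$ on $[0,\xi_1]\times[0,\zeta_1]$, where $\xi_1\le T$. Then, on this rectangle and up to errors $O(K^2)$,
\[
p=1,\qquad Q=\phi,\qquad P_\xi=\pm\phi V,\qquad V_\zeta=\phi P,\qquad V_{\xi\zeta}=\pm\phi^2V .
\]
\end{lemma}

\begin{proof}
As long as $|p|,|Q|\le2$, the system \eqref{sys} gives $q=O(K)$ and $P=O(TK)$. It then gives $|p-1|+|Q-\phi|=O(T^2K^4)=O(K^2)$, so these bounds persist by continuity. The remaining claims follow from \eqref{sys} and $V_{\xi\zeta}=-b(p^2Q^2+q^2P^2)$.
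\end{proof}

Set $v=V/\eps$, $A=\int_0^\xi v\,d\xi'$, and $\Pi=P/\eps>0$. On such rectangles with $|v|,\xi\le\eps^{-1/10}$, the lemma gives
\begin{equation}\label{lin}
\Pi=1\pm\phi A+O(\sqrt\eps),\quad v_\zeta=\phi\Pi+O(\sqrt\eps),\quad v_{\xi\zeta}=\pm\phi^2v+O(\sqrt\eps).
\end{equation}
In particular, on an interval where $\phi\ge0$, the function $A(\xi,\cdot)$ is nondecreasing up to an error $o(1)$.

\subsection{A front at a minimum of $c$}
Here $g\le0$, so \eqref{wH} gives
\[
\int_0^\zeta hP^2(\xi,\zeta')\,d\zeta'+\int_0^\xi|g|p^2(\xi',\zeta)\,d\xi'=O(\eps^2).
\]
The form $dJ$ gives $\int_0^\ell Q^2d\zeta=O(1)$. Since $V_\zeta=PQ$, it follows that $v=O(1)$ in the whole strip. Thus \eqref{lin} holds for $\xi\le T=\eps^{-1/10}$, and $\int_0^Tv^2d\xi=O(1)$ for every $\zeta$.

We may assume that $\phi(\zeta_+)=1$ for some $\zeta_+$. Let $\zeta_1$ be the last point before $\zeta_+$ where $\phi=\frac14$. From $\Pi>0$ we get $A\le1+o(1)$ at $\zeta_+$, and hence on $[\zeta_1,\zeta_+]$. On $[\zeta_1,\zeta_1+d]$ we have $\frac14\le\phi\le\frac38$, so \eqref{lin} gives $v_\zeta\ge\frac18$. Therefore
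\[
v(\xi,\zeta_1+d)-v(\xi,\zeta_1)\ge d/8\qquad\text{for all }\xi\le T .
\]
This implies $Td^2=O(1)$, which contradicts $d=\eps^{o(1)}$.

\subsection{A front at a maximum of $c$}
This state is unstable, and the argument has three parts. We first show that $\phi$ has essentially one sign. The solution then grows into a slowly varying traveling wave that joins two maxima of $c$. Finally, we show that the amount of $H$ carried by this wave decreases in a way that is incompatible with $P>0$.

We write $\rho=\eps^{1/100}$ and $I(z)=\sum_{n\ge0}z^n/(n!)^2=I_0(2\sqrt z)$, where $I_j$ denotes the modified Bessel function.

\begin{lemma}\label{lem:sign}
After replacing $u$ by $-u$ if necessary, $\phi\ge-\rho$ on $[0,\ell]$ for all small $\ell$.
\end{lemma}

\begin{proof}
We claim that, for small $\ell$, there are no points $\zeta_+<\zeta_-$ with $\phi(\zeta_+)\ge\frac12$ and $\phi(\zeta_-)\le-\rho$. By symmetry, the same is then true of $-\phi$.

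The claim implies the lemma. Indeed, it shows that $\phi$ has a single sign on $\{|\phi|\ge\frac12\}$. This sign is locally constant in $\ell$, so we may take it positive for all small $\ell$. The claim with $\zeta_-=\ell$ then gives $Q_0(\ell)\ge-\eps^{1.01}$. It remains to note that $\eps$ is nondecreasing in $\ell$.

Suppose the claim fails. Take $\zeta_-$ to be the first such point after $\zeta_+$, and let $\zeta_0$ be the last point before $\zeta_-$ where $\phi=\rho$. Put $T=\rho^{-2}$. We first prove that
\begin{equation}\label{poly}
|v|\le\rho^{-4}\qquad\text{on }[0,T]\times[0,\zeta_-].
\end{equation}
As long as this bound holds, \eqref{lin} shows that $B=\int_0^\xi A\,d\xi'$ satisfies
\[
\phi B=\int_0^\xi\Pi\,d\xi'-\xi+O(T\sqrt\eps),\qquad
B_\zeta=\phi\int_0^\xi(\xi-\xi')\Pi\,d\xi'+O(T^2\sqrt\eps).
\]
Since $\Pi>0$, we deduce
\[
\phi B\ge-2T,\qquad|B_\zeta|\le|\phi|T(|\phi B|+T)+1,\qquad BB_\zeta\ge-T^3-1 .
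\]
By the first inequality, $|B|\le2\rho^{-3}$ at some point of $[\zeta_0,\zeta_-]$. On this interval $|\phi|\le\rho$, so the second inequality and Gronwall's lemma give $B=O(\rho^{-3})$ there. The third inequality extends this bound to $[0,\zeta_0]$.

On the other hand, $|v|\le1$ at $\xi=0$, and $|v_\xi|\le\rho^{-4}+1$ by \eqref{lin}. If $|v|$ reached $\rho^{-4}$, then $|B_{\xi\xi}|=|v|\ge\frac12\rho^{-4}$ on the preceding $\xi$-interval of length $\frac14$. This is incompatible with $B=O(\rho^{-3})$, so \eqref{poly} holds.

Now let $\zeta_1$ be the first point after $\zeta_+$ where $\phi=\frac18$. From $\Pi>0$ we get $A\ge-2-o(1)$ at $\zeta_+$, so $F=A+3\ge\frac12$ on $[\zeta_+,\zeta_1]$. On $[\zeta_1-d,\zeta_1]$ we have $\frac18\le\phi\le\frac14$, and therefore
\[
F_{\xi\zeta}=\phi^2(A+1/\phi)+o(1)\ge F/64 .
\]
Integrating and iterating gives $F(T,\zeta_1)\ge\frac12I(Td/64)$. This exceeds every power of $1/\eps$ and contradicts \eqref{poly}.
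\end{proof}

\subsubsection{Linear growth}
Fix a small $\theta\in(0,\frac1{100})$ and set
\begin{gather*}
m(\zeta)=\int_0^\zeta\phi^2,\qquad\bar m=m(\ell),\qquad s=2\sqrt{\xi m},\\
L=\log(1/\eps),\qquad k_0=\bar m/L,\qquad T=4L^2/\bar m .
\end{gather*}
By \eqref{d}, the numbers $\bar m$, $k_0$, and $T$ are all $\eps^{o(1)}$. Call $\zeta$ \emph{good} if $\phi(\zeta)\ge\eps^{2\theta/3}$, and \emph{bad} otherwise. By Lemma \ref{lem:sign}, $|\phi|\le\eps^{2\theta/3}$ at bad $\zeta$.

The solution of $V^0_{\xi\zeta}=\phi^2V^0$ with the same boundary values as $V$ is
\begin{equation}\label{V0}
V^0=\eps\int_0^\zeta I(\xi(m-m'))\,\phi(\zeta')\,d\zeta',\qquad m'=m(\zeta'),
\end{equation}
and $|V^0|\le\eps e^s$. Consider the region $\mathcal L=\{s\le(1-\theta)L,\ \xi\le T\}$. As long as $|V|\le2\eps e^s$ there, Lemma \ref{lem:lin} and Duhamel's formula give
\[
|V-V^0|\le C\int_0^\xi\!\!\int_0^\zeta I((\xi-\xi')(m-m'))\,\eps^2e^{2s'}d\zeta'd\xi'\le CT\eps^2e^{2s}.
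\]
Here $s'=s(\xi',\zeta')$, and we used $2\sqrt{(\xi-\xi')(m-m')}\le s-s'$. By continuity these bounds hold throughout $\mathcal L$, so Lemma \ref{lem:lin} applies there with $K=2\eps^\theta$. It follows that $V$, $V_\xi$, and $\int_0^\xi V$ differ from their counterparts for $V^0$ by at most $\eps^{2\theta-o(1)}$.

Let $\Gamma$ be the curve $s=(1-\theta)L$, $m\ge\bar m/16$. With $n=m-m'$, the kernels that represent $V^0$, $V^0_\xi$, and $\int_0^\xi V^0$ as in \eqref{V0} are
\[
I_0(2\sqrt{\xi n}),\qquad\sqrt{n/\xi}\,I_1(2\sqrt{\xi n}),\qquad\sqrt{\xi/n}\,I_1(2\sqrt{\xi n}).
\]
Recall that $I_0(z)$ and $I_1(z)$ are both asymptotic to $e^z/\sqrt{2\pi z}$.

Fix $0<\gamma<\frac1{100}$. Since $\phi_+\ge\phi^2-\rho^2$, the integral of $\phi_+$ over $\{m'\le\gamma m\}$ is $\eps^{o(1)}$. On $\Gamma$, this part contributes at least $\eps^{1+o(1)}e^{s\sqrt{1-\gamma}}$ to each of the three integrals. The set $\{m'\ge2\gamma m\}$ contributes at most $\eps^{1-o(1)}e^{s\sqrt{1-2\gamma}}$, and $\phi_-$ contributes at most $\eps^{1-o(1)}\rho e^s$. Both are smaller by a positive power of $\eps$. As $\gamma$ is arbitrary, we obtain uniformly on $\Gamma$
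\begin{equation}\label{Gamma}
V=\eps^{\theta+o(1)},\quad V_\xi=(1+o(1))\sqrt{m/\xi}\,V,\quad\int_0^\xi V=(1+o(1))\sqrt{\xi/m}\,V .
\end{equation}
Lemma \ref{lem:lin} also gives $H=O(\eps^{2\theta})$ and $t=\xi+o(1)$ on $\Gamma$.

\subsubsection{The traveling wave}
Let $V^\sharp>0$ be the next maximum point of $c$, and let $G=\int_0^{V^\sharp}\sqrt{gh}\,dV$. Since $g\ge0$, the function $H\ge0$ is nondecreasing in both variables. Note also that $t\ge\xi$.

Bad lines remain negligible beyond $\Gamma$:
\begin{equation}\label{bad}
P^2+Q^2\le\eps^{4\theta/3-o(1)}\qquad\text{if $\zeta$ is bad, $\xi\le T$, and $H\le3Gk_0$.}
\end{equation}
Indeed, the forms $dx$ and $dH$ give $\int p^2d\xi=O(L/k_0)$ and $\int q^2d\xi=O(k_0)$. By \eqref{sys} and Gronwall's lemma, $k_0L^{-1/2}|P|+|Q|$ then grows at most by the factor $e^{C\sqrt L}=\eps^{-o(1)}$.

For $0<V<V^\sharp$ set
\[
\chi=\sqrt{g/h},\qquad r=\frac{q}{\chi p},\qquad\sigma=\frac{\chi Q}{P}.
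\]
The function $\chi$ is comparable to $\min\{V,V^\sharp-V\}$, and $\chi/V\to1$ as $V\to0$. The traveling waves of speed $1$ in \cite{GHZ,GR} are the solutions with $r=\sigma=\mathrm{const}$. From \eqref{sys} and $\chi'/\chi=b(\chi^2-\chi^{-2})$ we compute
\begin{equation}\label{relax}
\sigma_\xi=b\Big(\chi^2+\frac{\sigma}{\chi^2r}\Big)(\sigma-r)V_\xi,\qquad
r_\zeta=b\Big(\frac1{\chi^2}+\frac{\chi^2r}{\sigma}\Big)(r-\sigma)V_\zeta .
\end{equation}
By \eqref{Gamma} and Lemma \ref{lem:lin}, $r=(1+O(\theta))\,2m/L$ on $\Gamma$. The same holds for $\sigma$ at the good points of $\Gamma$.

\begin{lemma}\label{lem:kink}
Let $\delta>0$ be small. Choose first $\theta$ and then $\ell$ sufficiently small. Then on every line $\zeta=\mathrm{const}$ with $m\ge\bar m/8$, the function $V$ reaches $V^\sharp-\delta$ at a first point $\xi_1(\zeta)$, which depends continuously on $\zeta$. Moreover, $V<V^\sharp$ on $[0,\xi_1]\times[0,\zeta]$. With $k=2m/L$, we have at $(\xi_1,\zeta)$
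\[
t=(1+O(\theta))\frac{L^2}{4m},\qquad0.9\,kG\le H\le1.1\,kG .
\]
If $\zeta$ is good, then $0<Q\le C\phi$ for $\xi\le\xi_1$, and $P\le C\delta Q/k$ at $\xi_1$. The constants do not depend on $\delta$ or $\theta$.
\end{lemma}

\begin{proof}
Fix such a line $\zeta=\bar\zeta$ and the corresponding $k$, and let $(\xi_0,\bar\zeta)\in\Gamma$. Increase $\bar\xi$ from $\xi_0$ as long as $V(\bar\xi,\bar\zeta)\le V^\sharp-\delta$ and $\bar\xi\le(1+C_1\theta)\xi_0$. The constant $C_1$ is chosen below. Let
\[
\Delta=\{\xi\le\bar\xi,\ \zeta\le\bar\zeta,\ s\ge(1-\theta)L\},\qquad Z=\sqrt\theta\,(1+\zeta)e^{C_\delta V}.
\]
Here $C_\delta$ exceeds the supremum of $4b_+(\chi^2+\chi^{-2})$ over $(0,V^\sharp-\frac\delta2]$, which is finite because $b<0$ for small $V>0$. Take $\theta$ so small that $Z\le\frac1{20}$ for $V\le V^\sharp$. We claim that, in $\Delta$,
\begin{equation}\label{boot}
\begin{gathered}
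\eps^{7\theta/6}<V<V^\sharp-\tfrac\delta2,\qquad|r/k-1|<Z,\\
|\sigma/k-1|<Z\quad\text{for good }\zeta .
\end{gathered}
\end{equation}

These inequalities hold on $\Gamma\cap\Delta$. Consider the first $\bar\xi$ for which one of them fails. Their non-strict versions then hold in $\Delta$. Thus $V_\xi>0$, and $H_\xi=\sqrt{gh}\,rV_\xi$ gives $H\le3Gk_0$. So \eqref{bad} applies. We have $V_\zeta>0$ on good lines and $V_\zeta=o(1)$ on bad ones. Hence both bounds for $V$ are strict, and one of the other two must be an equality at some point off $\Gamma$.

If $|\sigma/k-1|=Z$ at a good point, then $0\le\operatorname{sgn}(\sigma-k)(\sigma-r)\le2kZ$. By \eqref{relax},
\[
\partial_\xi|\sigma/k-1|<C_\delta ZV_\xi=Z_\xi .
\]
If $|r/k-1|=Z$ at a good point, the same argument gives $\partial_\zeta|r/k-1|<Z_\zeta$. At a bad point, \eqref{sys} and \eqref{bad} give
\[
|r_\zeta|/k\le C(k\chi)^{-1}(P^2+Q^2)\le\eps^{\theta/6-o(1)}<\tfrac12\sqrt\theta\le Z_\zeta .
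\]
In each case the non-strict inequality would fail at a nearby point of $\Delta$ with smaller $\xi$ or $\zeta$. This proves \eqref{boot}.

On the line $\zeta=\bar\zeta$ we have $dV/dt=\sqrt c\,\chi r$. So the time spent in $\Delta$ is at most
\[
C\big(\theta L+\log(1/\delta)\big)/k\le\tfrac12C_1\theta\xi_0
\]
for a suitable $C_1$ that depends only on $c$. Since $\xi\le t$, the constraint on $\bar\xi$ is never reached. Hence $V$ attains $V^\sharp-\delta$ at the stated time, and $\xi_1$ is continuous because $V_\xi>0$ there.

The bounds for $H$ and $Q$ follow by integrating $H_\xi=\sqrt{gh}\,rV_\xi$ and $Q_\xi/Q=-b\chi^2(r/\sigma)V_\xi$ from $\Gamma$. The bound for $P$ follows from $P/Q=\chi/\sigma$.
\end{proof}

\subsubsection{Behind the traveling wave}
Put $H_1=Gk_0$ and $\Xi=\frac32L^2/\bar m$. Let $\Omega$ be the set of points $(\xi,\zeta)\in[0,\Xi]\times[0,\ell]$ such that
\[
H<H_1\quad\text{and}\quad V<V^\sharp\qquad\text{on }[0,\xi]\times[0,\zeta].
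\]
Its points with $m\le\bar m/8$ lie in $\mathcal L$. Let $\Omega'$ be the part of $\Omega$ where $m\ge\bar m/8$ and $\xi\ge\xi_1(\zeta)$. We derive incompatible bounds for
\[
X=\iint_{\Omega'}gQ^2\,t_\xi\,d\xi\,d\zeta .
\]

\emph{Upper bound.} Fix $V_1<V_2$ strictly between $V^\sharp$ and the preceding minimum point of $c$, and assume that $V_2<V^\sharp-\delta$. On $[V_1,V^\sharp]$ we have $0\le g\le Cb$.

Follow a good line in $\overline\Omega$ from $\xi_1$, where $(P,Q)=(P_1,Q_1)$. While $V\ge V_1$ and $Q>0$, both $P$ and $Q$ are nonincreasing, and
\[
Q\ge Q_1-CP_1H_1\ge(1-C\delta)Q_1\ge\tfrac12Q_1 .
\]
Because $P$ stays positive, the equation $P_\xi=-bp^2Q$ now gives
\begin{equation}\label{bp}
\int bp^2d\xi\le2P_1/Q_1\le C\delta/k_0 .
\end{equation}
If $V$ returned to $V_1$, we would get
\[
\int_{V_1}^{V_2}\sqrt b\,dV\le\Big(\int bp^2d\xi\Big)^{1/2}\Big(\int q^2d\xi\Big)^{1/2}\le C\sqrt\delta,
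\]
which is false for small $\delta$. So \eqref{bp} and $0<Q\le C\phi$ hold on the whole part of the line in $\overline\Omega$ beyond $\xi_1$. Using \eqref{bad} on the bad lines, we conclude that
\begin{equation}\label{Xup}
X\le C\delta\,\bar m/k_0+o(1)=C\delta L+o(1).
\end{equation}
We have also shown that $Q=O(1)$ and $V_\zeta\ge-\eps^\theta$ throughout $\overline\Omega$.

\emph{Lower bound.} The boundary $\Sigma$ of $\Omega$ relative to $[0,\Xi]\times[0,\ell]$ is a Lipschitz curve along which $d\xi\ge0\ge d\zeta$. It starts on $\zeta=\ell$ at a point where $H=H_1$, since $H(\xi_1(\ell),\ell)\ge1.8H_1$ by Lemma \ref{lem:kink}.

Suppose that $H<H_1$ at a point $(\xi,\zeta)\in\Sigma$. Then $V=V^\sharp$ at some $(\xi',\zeta')\in\Sigma$ with $\xi'\le\xi$ and $\zeta'\le\zeta$. If $\xi'=\xi$, then $V(\xi,\zeta)\ge V^\sharp-\eps^\theta$, so $g=O(\eps^{2\theta})$. If $\xi'<\xi$, then $\zeta'=\zeta$ is one of the countably many levels at which $\Sigma$ has a horizontal segment. These levels do not contribute to $\int_\Sigma gQ^2\,d\zeta$. Integrating \eqref{wH} from the last point where $H=H_1$, we therefore find
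\begin{equation}\label{Sigma}
H\ge H_1-O(\eps^{2\theta})\ge0.95H_1\qquad\text{on }\Sigma .
\end{equation}

Now let $L^2/\bar m\le\tau\le\Xi$. By Lemma \ref{lem:kink}, the equation $t(\xi_1(\zeta),\zeta)=\tau$ has a largest solution $\zeta_\tau$, and $m(\zeta_\tau)\le\bar m/3$. Hence $H\le\frac34H_1$ at $(\xi_1(\zeta_\tau),\zeta_\tau)$, and this point lies in $\Omega'$.

Follow the level curve $t=\tau$ from there in the direction of increasing $\zeta$. Along it $\xi$ decreases, and $\xi\ge\xi_1(\zeta)$ by the choice of $\zeta_\tau$. At $\zeta=\ell$ the curve is outside $\Omega$, so it meets $\Sigma$. Since $d\xi\le0$, \eqref{wH} and \eqref{Sigma} give
\[
\int_{\Omega'\cap\{t=\tau\}}gQ^2d\zeta\ge\tfrac15H_1 .
\]
Integration over $\tau$ yields
\[
X\ge\frac{H_1}5\cdot\frac{L^2}{2\bar m}=\frac{GL}{10}.
\]
For small $\delta$ this contradicts \eqref{Xup}. All three types of front are now excluded, and Theorem \ref{thm:all} is proved. \qed

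\appendix

\section{Estimates for the Goursat problem}

The a priori bound below is the one used in \cite{BZ,HR}, written for \eqref{sys}.

\begin{proposition}\label{prop:goursat}
Prescribe continuous data $(p,q)$ on $[0,\xi_1]\times\{0\}$, continuous data $(P,Q)$ on $\{0\}\times[0,\zeta_1]$, and the value $V(0,0)$. Then \eqref{sys} has a unique continuous solution on $[0,\xi_1]\times[0,\zeta_1]$. The same holds for data on the two opposite sides. If the data of two solutions differ only in $(P,Q)$, then
\[
\|(P-\hat P,Q-\hat Q)(\xi,\cdot)\|_{L^2}\le C\|(P-\hat P,Q-\hat Q)(0,\cdot)\|_{L^2},
\]
where $C$ depends only on $c$ and on upper bounds for $\xi_1$, $\zeta_1$, and the supremum norms of the data.
\end{proposition}

\begin{proof}
By \eqref{cond:c}, $b$ is bounded and Lipschitz, so a contraction argument gives a unique solution on small rectangles. The two equations for $V$ are compatible because $(pq)_\zeta=(PQ)_\xi$.

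Integrating $dx$ and $dJ$ around a rectangle bounds $\int(p^2+q^2)\,d\xi$ on horizontal lines, and $\int(P^2+Q^2)\,d\zeta$ on vertical lines, in terms of the data. Gronwall's lemma along these lines then bounds $p,q,P,Q$ pointwise. So the solution extends to the whole rectangle. Data on the opposite sides are covered by the symmetry $(\xi,\zeta,q,Q)\mapsto-(\xi,\zeta,q,Q)$.

Let $f$ be the sum of the absolute differences of the five unknowns, and let $f_0(\zeta)$ be that of the data $(P,Q)$. Then
\[
f(\xi,\zeta)\le f_0(\zeta)+C\int_0^\xi f(\xi',\zeta)\,d\xi'+C\int_0^\zeta f(\xi,\zeta')\,d\zeta' .
\]
In the norm $\|e^{-4C(\xi+\zeta)}f\|_{L^2}$, each of the two integral terms is at most a quarter of the norm of $f$, by Young's inequality. Hence the $L^2$ norm of $f$ over the rectangle is bounded by a multiple of $\|f_0\|_{L^2}$. Integrating the equations for $P$ and $Q$ in $\xi$ gives the claim.
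\end{proof}

\end{document}
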